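\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{A Direct Proof of Contact Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of Willett's theorem that the quotient of a
contact manifold at a ray in the dual of a Lie algebra is a contact orbifold.
The proof is one computation in a tangent space, and it uses neither the
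symplectization nor any other reduction theorem. The computation is also valid
at singular points. There it yields Willett's stratification of the quotient by
contact manifolds, with no slice for the co-adjoint action and no appeal to the
Lerman--Willett theorem, which is recovered as a special case.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This article gives a direct proof of the contact reduction theorem of
C.~Willett (\cite[Theorem 1]{W}). A Lie group $G$ which preserves a contact
form on a manifold $M$ has a moment map $\Phi:M\to\fg^*$. The theorem gives
conditions under which $\Phi\inv(\R^+\mu)$, divided by a group with Lie algebra
$\ker\mu\cap\fg_\mu$, is a contact orbifold. The whole argument is contained in
Lemma \ref{key} and the few lines which prove Theorem \ref{regular}. The rest
of the article deduces from the same lemma the other two theorems of \cite{W},
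which concern singular quotients.

Reduction at $\mu=0$ is due to V.~Guillemin and S.~Sternberg, C.~Albert,
H.~Geiges and F.~Loose (\cite{GS,Al,Ge,Lo}). For general $\mu$, Willett first
works on a larger manifold, the zero level of the moment map of the subgroup.
He returns to $\Phi\inv(\R^+\mu)$ by means of a splitting of $\fg$, an
orthogonal splitting of a tangent space and a dimension count. O.~Dr\u{a}gulete
follows the same plan for symplectic manifolds (\cite{Dr}). M.~Zambon and C.~Zhu
approach the quotient through contact groupoids (\cite{ZZ}). K.~Grabowska and
J.~Grabowski, and J.~de Lucas, X.~Rivas, S.~Vilari\~no and B.~Zawora, obtain
contact reduction in more general settings from symplectic reduction
(\cite{GG,LRVZ}). Even when it is cut down to the present setting, this last
route has several steps. One identifies $\Phi\inv(\R^+\mu)$ with a level set in
the symplectization, finds the null directions of that level set, and converts
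them into null directions of a rescaled contact form. The identification fails
for $\mu=0$, which is a separate case.

The proof below stays in $T_zM$ and works with the subspace $\ker\mu$, although
this is usually not a subalgebra. The components of $\Phi$ along $\ker\mu$ are
the local equations of $\Phi\inv(\R^+\mu)$, so every null vector is generated
by an element of $\ker\mu$. The hypothesis $\ker\mu+\fg_\mu=\fg$ then puts that
element in $\fg_\mu$. No auxiliary manifold, splitting of $\fg$, dimension
count or division into cases is needed. The device of recovering a null vector
from the differentials of the defining equations is that of J.~Marsden and
A.~Weinstein (\cite{MW}). The saving comes from applying it once, directly to
the ray.

For singular quotients, \cite{W} uses a co-adjoint slice and the symplectic
cross section theorem to reach the case $\mu=0$. That case is a theorem of
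E.~Lerman and Willett, which rests on a normal form for the contact structure
around an orbit (\cite{LW}). Here Lemma \ref{key} takes the place of both the
cross section and the normal form, and only the Darboux theorem at a fixed
point is needed. Three ideas in this part are borrowed. Solving the regular
moment map equations first goes back to J.~Arms, Marsden and V.~Moncrief
(\cite{AMM}; see also \cite{DR}). Modelling a quotient on that of a vector space
comes from \cite{SL}. The induction over contact quotients of spheres comes
from \cite{LW}, where it is credited to R.~Sjamaar.

\subsection*{A Note on Conventions}
We put $\R^+=(0,\infty)$. The vector field generated by $A\in\fg$ is $A_M$, and
$\fk\cdot z=\{A_M(z)\mid A\in\fk\}$ for a subspace $\fk\subseteq\fg$. Lie
subgroups carry their own Lie group topology and need not be closed. Orbifolds
need not be effective.

\section{Moment maps and contact quotients}

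We begin with the definitions and the two identities on which the proofs rest.

\begin{definition}
A {\bf contact form} on $M$ is a nowhere vanishing 1-form $\alpha$ such that
$d\alpha$ is non-degenerate on $\xi=\ker\alpha$. Its {\bf Reeb} vector field
$Y$ is defined by $\alpha(Y)=1$ and $\iota(Y)d\alpha=0$.
\end{definition}

Non-degeneracy shows that a tangent vector $v$ is determined by $\alpha(v)$ and
$\iota(v)d\alpha$.

\begin{definition}
Let a Lie group $G$ act on $M$ and preserve a contact form $\alpha$. The {\bf
moment map} $\Phi:M\to\fg^*$ has the components
$\Phi^A=\langle\Phi,A\rangle=\alpha(A_M)$, $A\in\fg$.
\end{definition}

Since $\alpha$ is invariant,
$\Phi^B(g\cdot x)=\Phi^{\mathrm{Ad}(g\inv)B}(x)$; that is, $\Phi$ is
equivariant. Differentiating in $g$ gives
\begin{equation}\label{bracket}
d\Phi^B(A_M)=-\Phi^{[A,B]}.
\end{equation}
Cartan's formula, applied to $\mathcal{L}_{A_M}\alpha=0$, gives
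\begin{equation}\label{cartan}
d\Phi^A=-\iota(A_M)d\alpha.
\end{equation}

Fix $\mu\in\fg^*$. Its co-adjoint stabilizer $G_\mu$ has Lie algebra
$$\fg_\mu=\{A\in\fg\mid\langle\mu,[A,B]\rangle=0\text{ for all }B\in\fg\}.$$
The subspace $\fk:=\ker\mu\cap\fg_\mu$ contains $[\fg_\mu,\fg_\mu]$, so it is a
subalgebra.

\begin{definition}
Let $K$ be a Lie subgroup of $G_\mu$ with Lie algebra $\fk$. It preserves
$Z:=\Phi\inv(\R^+\mu)$, and the {\bf contact quotient} at $\mu$ is
$$M_\mu:=Z/K.$$
\end{definition}

The connected choice of $K$ is the kernel group $K_\mu$ of \cite{W}. By
allowing other choices we include $\Phi\inv(0)/G$ for disconnected $G$. The
notation of this section is kept throughout.

\section{The Reduction Theorems}

The set $Z$ is open in $\Phi\inv(\R\mu)$, which is the common zero set of the
functions $\Phi^A$ with $A\in\ker\mu$. For $z\in Z$ we linearize these equations
and put
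$$E_z:=\{v\in T_zM\mid d\Phi^A(v)=0\text{ for all }A\in\ker\mu\}.$$
The following lemma does not require $Z$ to be smooth.

\begin{lemma}\label{key}
Suppose that $\ker\mu+\fg_\mu=\fg$, and let $z\in Z$.
\begin{enumerate}
\item For $A\in\ker\mu$, we have $A_M(z)\in E_z$ if and only if $A\in\fk$.
\item If $N$ is a submanifold of $M$ through $z$ with
$E_z=T_zN\oplus\fk\cdot z$, then $\alpha_{|N}$ is a contact form near $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{bracket}, $A_M(z)\in E_z$ means that $\langle\mu,[A,B]\rangle=0$ for
all $B\in\ker\mu$. For $B\in\fg_\mu$ this equation is automatic. Since
$\ker\mu+\fg_\mu=\fg$, the condition says that $A\in\fg_\mu$. This proves (1).

By \eqref{cartan}, $Y(z)$ lies in $E_z$, and the subspace
$\fk\cdot z\subseteq E_z\cap\xi_z$ is $d\alpha$-orthogonal to $E_z$.
Conversely, let $v\in E_z\cap\xi_z$ be orthogonal to $E_z\cap\xi_z$. It is also
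orthogonal to $Y(z)$, so $\iota(v)d\alpha$ vanishes on $E_z$. It therefore lies
in the space of covectors which define $E_z$:
$$\iota(v)d\alpha=-d\Phi^A_z=\iota(A_M(z))d\alpha
\qquad\text{for some }A\in\ker\mu.$$
Both $v$ and $A_M(z)$ lie in $\xi_z$. Hence $v=A_M(z)$, and $A\in\fk$ by (1).

Thus $\alpha$ is non-zero on $E_z/(\fk\cdot z)\cong T_zN$ and $d\alpha$ is
non-degenerate on its kernel. This is the contact condition for $\alpha_{|N}$
at $z$, and the condition is open.
\end{proof}

The only other ingredient is the one needed to speak of the quotient as an
orbifold. If a Lie group $K$ acts properly on a manifold $Z$, then through each
point $z$ there is a {\bf slice}, that is, a $K_z$-invariant submanifold $N$
for which $K\times_{K_z}N\to Z$ is a diffeomorphism onto an open set
(\cite{Pa}). In particular $T_zZ=T_zN\oplus\fk\cdot z$. If the action is also
locally free, then the stabilizers are finite and the slices are orbifold
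charts for $Z/K$.

\begin{theorema}[{\cite[Theorem 1]{W}}]\label{regular}
Let a Lie group $G$ act on $M$ and preserve a contact form $\alpha$, and let
$\mu\in\fg^*$. Assume that
\begin{itemize}
\item the action of $K$ on $Z=\Phi\inv(\R^+\mu)$ is proper,
\item the moment map is transverse to $\R^+\mu$,
\item $\ker\mu+\fg_\mu=\fg$.
\end{itemize}
Then $M_\mu=Z/K$ is an orbifold and $\alpha_{|Z}$ descends to a contact form
$\alpha_\mu$ on it. In particular, $\xi\cap TZ$ descends to a co-oriented
contact structure.
\end{theorema}

\begin{proof}
By transversality, $Z$ is a submanifold with $T_zZ=E_z$, and $d\Phi^A_z\neq0$
for all $z\in Z$ and all non-zero $A\in\ker\mu$. Then $A_M(z)\neq0$ by
\eqref{cartan}, so $K$ acts locally freely and $M_\mu$ is an orbifold. The form
$\alpha_{|Z}$ is invariant, and $\alpha(A_M)=\Phi^A$ vanishes on $Z$ for
$A\in\fk$. Hence $\alpha_{|Z}$ descends to a form $\alpha_\mu$. In the chart
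given by a slice $N$ through $z$ this form is $\alpha_{|N}$, which is contact
near $z$ by Lemma \ref{key}.
\end{proof}

\begin{remark}
Replacing $\alpha$ by $f\alpha$, with $f$ positive and invariant, replaces
$\Phi$ by $f\Phi$. This leaves $Z$ unchanged and multiplies $\alpha_\mu$ by the
function which $f$ induces on $M_\mu$. So the reduced contact structure does
not change.
\end{remark}

\begin{remark}
The hypothesis $\ker\mu+\fg_\mu=\fg$ was used only in item (1) of Lemma
\ref{key}. Without it, the same proofs apply with $K$ replaced by the connected
group whose Lie algebra is
$\{A\in\ker\mu\mid\mathrm{ad}^*(A)\mu\in\R\mu\}$. This is the group used in
\cite{GG,LRVZ}.
\end{remark}

We now drop transversality, and use the notion of stratification from
\cite{LW}.

\begin{definition}
A partition of a Hausdorff space into connected manifolds is a {\bf
stratification} if each point has an open neighborhood which is homeomorphic,
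piece by piece, to $B\times c(L)$. Here $B$ is an open ball about the point in
its piece, $L$ is (recursively) a compact stratified space of smaller
dimension, and $c(L)$ is the open cone on $L$, which is a point if $L$ is
empty. The pieces of $c(L)$ are the vertex and the products of $(0,1)$ with the
pieces of $L$. The pieces of an open subset are the components of its
intersections with the given pieces.
\end{definition}

Two standard facts about a compact Lie group $H$ acting with a fixed point $z$
will be used. First, the exponential map of an invariant metric linearizes the
action near $z$, so every invariant subspace of the tangent space at $z$ is
tangent to an invariant submanifold. Second, suppose the manifold $\Sigma$ on
which $H$ acts has an invariant symplectic form $\omega$. Then there is an
equivariant symplectomorphism, taking $z$ to $0$, between neighborhoods of $z$
in $(\Sigma,\omega)$ and of $0$ in $(T_z\Sigma,\omega_z)$. This is the
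equivariant Darboux theorem (\cite[\S22]{GS2}).

The next proposition shows that $M_\mu$ is locally the quotient at zero of a
contact manifold by a compact group with a fixed point.

\begin{proposition}\label{model}
Suppose that $K$ acts properly on $Z$ and that $\ker\mu+\fg_\mu=\fg$. Let
$z\in Z$ and $H=K_z$. There is an $H$-invariant contact submanifold $N$ of $M$
through $z$ such that
\begin{enumerate}
\item $N\cap Z$ is the zero set of the moment map of $H$ on $N$;
\item the map $K\times_HN\to M$, $[g,x]\mapsto g\cdot x$, is an immersion, and
it takes $K\times_H(N\cap Z)$ homeomorphically onto an open subset of $Z$.
\end{enumerate}
In particular, $(N\cap Z)/H$ is an open neighborhood of $[z]$ in $M_\mu$, and
$K_x=H_x$ for $x\in N\cap Z$. All of this persists when $N$ is shrunk to an
invariant open neighborhood of $z$.
\end{proposition}

\begin{proof}
The group $H$ is compact and fixes $\mu$, so there is an $H$-invariant
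splitting $\ker\mu=\fh\oplus\fq$. For $A\in\ker\mu$ we have
$$d\Phi^A_z=0\iff A_M(z)=0\iff A\in\fh.$$
The first equivalence holds by \eqref{cartan}, since $A_M(z)\in\xi_z$, and the
second by Lemma \ref{key}(1). So near $z$ the equations $\Phi^A=0$, $A\in\fq$,
define an $H$-invariant submanifold $P$ with $T_zP=E_z$.

Choose an $H$-invariant submanifold $S$ through $z$ with
$T_zM=T_zS\oplus\fk\cdot z$, and shrink it as needed. Since
$\fk\cdot z\subseteq E_z$, it is transverse to $P$, and $N:=S\cap P$ satisfies
$E_z=T_zN\oplus\fk\cdot z$. By Lemma \ref{key}(2), $N$ is contact. Near $z$ the
remaining equations of $Z$ are $\Phi^A=0$, $A\in\fh$. This proves (1) and shows
that $S\cap Z=N\cap Z$.

The map $K\times_HS\to M$ has invertible differential at $[1,z]$. By
equivariance it is a local diffeomorphism everywhere when $S$ is small. Hence
it immerses $K\times_HN$. The preimage of $Z$ is $K\times_H(N\cap Z)$, so the
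map from this set to $Z$ is continuous and open. Suppose it fails to be
injective however small $S$ is. Then there are $x_i,y_i\in N\cap Z$ tending to
$z$, and $g_i\in K\setminus H$, with $g_i\cdot x_i=y_i$. By properness we may
assume that $g_i$ converges in $K$, and the limit lies in $H$. The distinct
points $[g_i,x_i]$ and $[1,y_i]$ then have the same image, and both sequences
tend to $[1,z]$. This is impossible for a local diffeomorphism.
\end{proof}

For a subgroup $H$ of $K$, let $Z_{(H)}$ be the set of points of $Z$ whose
stabilizer in $K$ is conjugate to $H$.

\begin{theorema}\label{singular}
Let a Lie group $G$ act on $M$ and preserve a contact form $\alpha$, and let
$\mu\in\fg^*$. Assume that
\begin{itemize}
\item the action of $K$ on $Z=\Phi\inv(\R^+\mu)$ is proper,
\item $\ker\mu+\fg_\mu=\fg$.
\end{itemize}
Then the connected components of the sets $Z_{(H)}/K$ form a stratification of
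$M_\mu$.
\end{theorema}

\begin{remark}
This contains \cite[Theorem 2]{W}, whose second hypothesis is that the
co-adjoint action has a convex $\R^+$-invariant slice at $\mu$. Such a slice is
tangent to $\R\mu$, so $\R\mu\cap T_\mu(G\cdot\mu)=0$, and taking annihilators
gives $\ker\mu+\fg_\mu=\fg$. The case $\mu=0$, $K=G$ gives
\cite[Theorem 1]{LW}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{singular}]
The quotient is Hausdorff by properness. We use induction on $\dim M$. Take
$z$, $H$ and $N$ as in Proposition \ref{model}, and give $V=T_zN\cap\xi_z$ the
symplectic form $\omega=d\alpha_z$. Choose an $H$-invariant hypersurface
$\Sigma\subset N$ with $T_z\Sigma=V$. The equivariant Darboux theorem identifies
$(\Sigma,d\alpha)$ near $z$ with $(V,\omega)$ near $0$. The Reeb flow of $N$
commutes with $H$ and preserves $\alpha_{|N}$, so it preserves the moment map
of $H$. Flowing out from $\Sigma$ gives equivariant coordinates
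$(t,v)\in\R\times V$ on $N$ near $z$. Integrating \eqref{cartan} on $\Sigma$,
we find
$$\Phi^A(t,v)=\tfrac12\,\omega(v,Av),\qquad A\in\fh.$$

Give $V$ an invariant Hermitian structure compatible with $\omega$, and let $W$
be the orthogonal complement of the fixed subspace $V^H$. Shrink $N$ to the
product of balls about the origin, $B\subset\R\times V^H$ and $D\subset W$. At
$(b,w)\in B\times D$ we have $\Phi^A=\frac12\omega(w,Aw)$. This expression is
homogeneous in $w$, and on the unit sphere of $W$ it is the moment map of the
standard contact form $\frac12\omega(w,dw)$. Therefore
\begin{equation}\label{cone}
(N\cap Z)/H\cong B\times c(L),
\end{equation}
where $L$ is the contact quotient at zero of that sphere by $H$. The space $L$
is compact. It is empty if $W=0$, as happens when $\dim M=1$. Otherwise it is
stratified by the inductive hypothesis, since the sphere has smaller dimension
than $M$.

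It remains to match the pieces in \eqref{cone}. Let $\tau$ assign to an orbit
the dimension and the number of components of its stabilizer. A closed subgroup
of $H$ with the same two numbers as $H$ is equal to $H$. So in $(N\cap Z)/H$
the set $\{\tau=\tau([z])\}$ is the ball $B$, on which the stabilizer is $H$.
As $z$ is arbitrary, the level sets of $\tau$ are manifolds on which the orbit
type is locally constant. Thus the pieces of $M_\mu$, and of its open subsets,
are the components of the level sets of $\tau$. The same reasoning applies to
$L$. Finally, for $w\neq0$ the stabilizer of $(b,w)\in N\cap Z$ in $K$ is the
stabilizer of $w/|w|$ in $H$. Hence \eqref{cone} takes pieces to pieces.
\end{proof}

\section{Contact Forms on the Strata}

The balls $B$ found above are also contact charts for the strata. This gives
the last theorem, which contains \cite[Theorem 3]{W} (the case $\mu=0$, $K=G$)
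and the corollary which follows it there. Let $\pi:Z\to M_\mu$ be the orbit map
and $\xi^\circ\subset T^*M$ the annihilator of $\xi$.

\begin{theorema}\label{strata}
Under the hypotheses of Theorem \ref{singular}, let $X$ be a stratum of
$M_\mu$. Then $Z_X:=\pi\inv(X)$ is a submanifold of $M$, $X$ has a smooth
structure for which $\pi:Z_X\to X$ is a submersion, and $\alpha_{|Z_X}$ descends
to a contact form $\alpha_X$.

Moreover, $\xi^\circ_\mu:=(\xi^\circ_{|Z})/K$ is a line bundle over $M_\mu$,
and $\alpha$ induces a nowhere vanishing section $\sigma$ of it. Over each
stratum $X$, restriction of covectors embeds $\xi^\circ_\mu$ in $T^*X$ and takes
$\sigma$ to $\alpha_X$. Thus $\xi^\circ_\mu$ and $\sigma$ define a co-oriented
contact structure on every stratum.
\end{theorema}

\begin{proof}
Let $z\in Z_X$ and keep the notation of the previous proof. The open subset
$K\cdot(N\cap Z)$ of $Z$ meets $Z_X$ in $K\cdot B$. By Proposition
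\ref{model}(2), this is an embedded copy of $K\times_HB=K/H\times B$, on which
$\pi$ is the projection to $B$. So $Z_X$ is a submanifold. The balls $B$ form a
smooth atlas of $X$, because a change of chart is the inclusion of one ball in
$Z_X$ followed by the projection to another.

The form $\alpha_{|Z_X}$ is invariant and vanishes along the $K$-orbits. It
therefore descends to a form $\alpha_X$, which equals $\alpha_{|B}$ in the
chart $B$. On $T_zB=\R\times V^H$ the kernel of $\alpha$ is $V^H$, which is a
complex, hence symplectic, subspace of $V$. So $\alpha_X$ is contact at the
arbitrary point $[z]$.

The map $(x,s)\mapsto s\alpha_x$ is an equivariant trivialization of
$\xi^\circ_{|Z}$. It identifies $\xi^\circ_\mu$ with $M_\mu\times\R$ and
$\sigma$ with the constant section $1$. For $x\in Z_X$, the restriction of
$s\alpha_x$ to $T_xZ_X$ is the pullback of $s\,(\alpha_X)_{[x]}$, which gives
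the stated embedding.
\end{proof}

\begin{thebibliography}{LRVZ}

\bibitem[Al]{Al} C. Albert, \emph{Le th\'eor\`eme de r\'eduction de
Marsden--Weinstein en g\'eom\'etrie cosymplectique et de contact}, J. Geom.
Phys. \textbf{6} (1989), 627--649.

\bibitem[AMM]{AMM} J. Arms, J. Marsden and V. Moncrief, \emph{Symmetry and
bifurcations of momentum mappings}, Comm. Math. Phys. \textbf{78} (1981),
455--478.

\bibitem[DR]{DR} T. Diez and G. Rudolph, \emph{Symplectic reduction in infinite
dimensions}, arXiv:2409.05829.

\bibitem[Dr]{Dr} O. Dr\u{a}gulete, \emph{K\"ahler and Sasakian-Einstein
quotients}, arXiv:0803.2301.

\bibitem[Ge]{Ge} H. Geiges, \emph{Constructions of contact manifolds}, Math.
Proc. Cambridge Philos. Soc. \textbf{121} (1997), 455--464.

\bibitem[GG]{GG} K. Grabowska and J. Grabowski, \emph{Reductions: precontact
versus presymplectic}, arXiv:2211.16792.

\bibitem[GS1]{GS} V. Guillemin and S. Sternberg, \emph{Homogeneous quantization
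and multiplicities of group representations}, J. Funct. Anal. \textbf{47}
(1982), 344--380.

\bibitem[GS2]{GS2} V. Guillemin and S. Sternberg, \emph{Symplectic Techniques
in Physics}, Cambridge University Press, 1984.

\bibitem[LW]{LW} E. Lerman and C. Willett, \emph{The topological structure of
contact and symplectic quotients}, Internat. Math. Res. Notices (2001), no.~1,
33--52; arXiv:math/0008178.

\bibitem[Lo]{Lo} F. Loose, \emph{Reduction in contact geometry}, J. Lie Theory
\textbf{11} (2001), 9--22.

\bibitem[LRVZ]{LRVZ} J. de Lucas, X. Rivas, S. Vilari\~no and B. M. Zawora,
\emph{Marsden--Meyer--Weinstein reduction for $k$-contact field theories},
arXiv:2505.05462.

\bibitem[MW]{MW} J. Marsden and A. Weinstein, \emph{Reduction of symplectic
manifolds with symmetry}, Rep. Math. Phys. \textbf{5} (1974), 121--130.

\bibitem[Pa]{Pa} R. Palais, \emph{On the existence of slices for actions of
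non-compact Lie groups}, Ann. of Math. \textbf{73} (1961), 295--323.

\bibitem[SL]{SL} R. Sjamaar and E. Lerman, \emph{Stratified symplectic spaces
and reduction}, Ann. of Math. \textbf{134} (1991), 375--422.

\bibitem[W]{W} C. Willett, \emph{Contact reduction}, Trans. Amer. Math. Soc.
\textbf{354} (2002), 4245--4260; arXiv:math/0104080.

\bibitem[ZZ]{ZZ} M. Zambon and C. Zhu, \emph{Contact reduction and groupoid
actions}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1365--1401;
arXiv:math/0405047.

\end{thebibliography}

\end{document}
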